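\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting and Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ini}{in}
\newcommand{\Ri}{\mathcal{R}(I)}
\newcommand{\Fi}{\mathcal{F}(I)}

\begin{document}

\title{Rees algebras of sparse determinantal ideals via a bordered matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Celikbas, Dufresne, Fouli, Gorla, Lin, Polini, and Swanson on the Rees algebra and the special fiber ring of the ideal of maximal minors of a sparse $2\times n$ matrix. Adding two columns to the matrix turns every generator of the Rees algebra into a minor and every defining equation into a Pl\"ucker relation. One lemma on sorting indices then yields the Gr\"obner bases, the SAGBI bases, and the normality of the initial algebras.
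\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal in a polynomial ring $R$ over a field $K$. Its Rees algebra $\Ri=R[It]\subseteq R[t]$ describes the blowup along $V(I)$, and its special fiber ring $\Fi=\Ri\otimes_RK$ describes the fiber of the blowup over the origin. A basic problem is to find the equations of these two algebras and to understand their singularities. For the maximal minors of a generic matrix, this was done with straightening laws and with SAGBI bases, see \cite{BV,CHV,EHu}.

A matrix is \emph{sparse} if it is obtained from a generic matrix by setting some entries equal to zero. The ideals of maximal minors of such matrices were studied by Giusti and Merle \cite{GM} and by Boocher \cite{Boocher}. For two rows, their blowup algebras were determined by Celikbas, Dufresne, Fouli, Gorla, Lin, Polini, and Swanson \cite{CDFGLPS}. That proof starts from Boocher's Gr\"obner basis of $I$ and shows that $\ini(I^2)=\ini(I)^2$ by an induction on Hilbert functions. It obtains the equations and the normality of $\mathcal{R}(\ini(I))$ from the theory of Ferrers ideals, edge ideals, and ladder determinantal rings, and it then lifts the equations to $\Ri$.

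Lin and Shen \cite{LS} extended the theorem to ladder matrices with any number of rows, along lines suggested in \cite[Remark~4.11]{CDFGLPS}. They present $\mathcal{F}(\ini(I))$ as a Hibi ring, pass to $\mathcal{R}(\ini(I))$ by the $\ell$-exchange property, and verify the SAGBI lifting criterion for the resulting binomials. By other degenerations, Ramkumar and Sammartano \cite{RS} proved the Cohen-Macaulay and Koszul properties for two-row matrices of linear forms whose minors have the expected codimension.

The purpose of this note is to show that, for two rows, one needs neither to present the blowup algebras of $\ini(I)$ nor to lift any relation. We border the matrix with two columns, so that the variables of $R$ become minors and the linear syzygies of $I$ become Pl\"ucker relations. Modulo these relations, every product of generators is a combination of products in which both column indices increase weakly. Such a product can be read off from its initial monomial (Lemma~\ref{key}), and the rest follows in a few lines. The only fact about determinants that we use is the three-term Pl\"ucker identity. In particular, we do not assume the generic case or a Gr\"obner basis of $I$. Besides textbook material, we quote two general results, Theorems~\ref{chv} and~\ref{koszul}, which the proofs in \cite{CDFGLPS,LS} use as well.

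The ingredients have precedents. Bordering a matrix with an identity block is the classical passage from minors to Pl\"ucker coordinates \cite[Section~4]{BV}. Separating standard monomials by their initial terms is the usual argument for Grassmannians, see \cite[Chapter~3]{Stur} and \cite[Chapter~14]{MS}, and the Gr\"obner criterion behind it is \cite[Lemma~3.1]{CHV}. At the level of initial algebras, our border appears as the extra row and column of the ladder in \cite[Definition~2.4]{CDFGLPS}, which is credited there to Corso and Nagel \cite{CN}. Finally, Borovik and Hibi \cite{BoH} study algebras generated by certain sets of minors of a generic two-row matrix, using a lexicographic order of the kind chosen below. Our contribution is to border the sparse matrix itself, so that the Grassmannian argument applies directly to its Rees algebra.

We prove the following statement, which is \cite[Theorem~1.1]{CDFGLPS}.

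\begin{theorem}\label{main}
Let $I$ be the ideal of $2\times2$ minors of a sparse $2\times n$ matrix over a field $K$.
\begin{enumerate}[$($a$)$]
\item The Pl\"ucker relations generate the defining ideal of $\Fi$ and are a Gr\"obner basis of it.
\item Together with the linear relations that define the symmetric algebra of $I$, they generate the defining ideal of $\Ri$ and are a Gr\"obner basis of it. Thus $\Ri$ is of fiber type.
\item Both $\Ri$ and $\Fi$ are normal Cohen-Macaulay domains. They have rational singularities if $\operatorname{char}K=0$ and are $F$-rational if $\operatorname{char}K>0$.
\item Both algebras are Koszul, and every power of $I$ has a linear resolution.
\item For every diagonal term order, the natural generators of each of the two algebras are a SAGBI basis.
\end{enumerate}
\end{theorem}

Parts (e) and (c) are proved in Section~\ref{sect initial}, and parts (a), (b), and (d) in Section~\ref{sect equations}.

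\section{Notation}\label{sect notation}

Let $X=(x_{ij})$ be a sparse $2\times n$ matrix, let $R$ be the polynomial ring over $K$ in its non-zero entries, and let $I$ be generated by the minors $f_{ij}=x_{1i}x_{2j}-x_{1j}x_{2i}$ for $1\le i<j\le n$. Zero columns can be deleted, and permuting columns changes the minors only by signs. So we may assume that, for some $r,s\ge0$ with $r+s\le n$,
$$x_{1i}\ne0\iff i\le r+s\qquad\text{and}\qquad x_{2j}\ne0\iff j>r.$$
If $i<j$ and $x_{1j}x_{2i}\neq0$, then $r<i<j\le r+s$, so $x_{1i}x_{2j}\ne0$ too. Hence $f_{ij}\ne0$ exactly when $i\le r+s$ and $j>r$.

Fix a \emph{diagonal} term order $\tau$ on $R$, meaning that $\ini_\tau(f_{ij})=x_{1i}x_{2j}$ for every non-zero $f_{ij}$. The lexicographic order that reads $X$ row by row is one example. Extend $\tau$ to a term order $\tau'$ on $R[t]$ by comparing exponents of $t$ first. We write $\ini(g)$ for the initial monomial of $g$ under these orders. The \emph{initial algebra} $\ini(A)$ of a subalgebra $A$ is spanned by the initial monomials of the non-zero elements of $A$. A subset of $A$ whose initial monomials generate $\ini(A)$ is a \emph{SAGBI basis}.

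\begin{setting}\label{setting}
Take a new variable $y_{ij}$ for each non-zero $f_{ij}$, and put $y_{ij}=0$ if $f_{ij}=0$. Let $T=K[y_{ij}]$ and $S=R[y_{ij}]$, with all variables of degree one, and consider the $R$-algebra map $\rho$ and the $K$-algebra map $\varphi$ given by
$$\rho\colon S\longrightarrow R[t],\quad y_{ij}\mapsto f_{ij}t,\qquad\qquad \varphi\colon T\longrightarrow R,\quad y_{ij}\mapsto f_{ij}.$$
The image of $\rho$ is $\Ri$. Since the minors all have the same degree, the image of $\varphi$ is $K[f_{ij}]\cong\Fi$. The \emph{natural generators} of these algebras are the images of the variables, and their \emph{defining ideals} are $\mathcal J=\ker\rho$ and $\mathcal K=\ker\varphi$. The defining ideal $\mathcal L$ of the symmetric algebra of $I$ is generated by the elements of $\mathcal J$ that are linear forms in the variables of $T$. One says that $\Ri$ is of \emph{fiber type} if $\mathcal J=\mathcal L+\mathcal KS$. The \emph{linear relations} and the \emph{Pl\"ucker relations} are
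\begin{align}
\ell_{uijk}&=x_{ui}y_{jk}-x_{uj}y_{ik}+x_{uk}y_{ij} &&(u=1,2,\ \ 1\le i<j<k\le n),\notag\\
p_{ijkl}&=y_{ij}y_{kl}-y_{ik}y_{jl}+y_{il}y_{jk} &&(1\le i<j<k<l\le n).\label{plucker}
\end{align}
\end{setting}

We now add columns numbered $0$ and $n+1$ to $X$, and obtain the matrix
$$\widetilde X=\begin{pmatrix} t^{-1}&x_{11}&\cdots&x_{1n}&0\\ 0&x_{21}&\cdots&x_{2n}&t^{-1}\end{pmatrix}$$
over $R[t,t^{-1}]$. We keep the names $x_{ij}$ and $f_{ij}$ for its entries and minors. Since $f_{0j}t=x_{2j}$ and $f_{i,n+1}t=x_{1i}$ for $1\le i,j\le n$, we give the entries of $X$, viewed in $S$, the second names
$$y_{0j}=x_{2j}\qquad\text{and}\qquad y_{i,n+1}=x_{1i}.$$
The variables of $S$ are then the $y_{ij}$ with $0\le i<j\le n+1$, $i\le r+s$, $j>r$, and $(i,j)\ne(0,n+1)$. For all of them,
\begin{equation}\label{uniform}
\rho(y_{ij})=f_{ij}t\qquad\text{and}\qquad \ini(\rho(y_{ij}))=x_{1i}x_{2j}t,\qquad\text{where } x_{10}=x_{2,n+1}=t^{-1}.
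\end{equation}
Formula \eqref{plucker} now makes sense whenever $0\le i<j<k<l\le n+1$ and $(i,l)\neq(0,n+1)$. The new cases are precisely the linear relations:
$$p_{0ijk}=\ell_{2ijk}\qquad\text{and}\qquad p_{i,j,k,n+1}=\ell_{1ijk}.$$
The identity $f_{ij}f_{kl}-f_{ik}f_{jl}+f_{il}f_{jk}=0$ holds for every two-row matrix, in particular for $\widetilde X$. Hence all the $p_{ijkl}$ lie in $\mathcal J$, and those with $1\le i$ and $l\le n$ lie in $\mathcal K$.

\section{Initial algebras of $\Ri$ and of $\Fi$}\label{sect initial}

We treat the two algebras together. Let $\psi\colon U\to A$ denote either $\rho\colon S\to\Ri$ or $\varphi\colon T\to\Fi$. In the first case let $G$ consist of all the non-zero $p_{ijkl}$, including the linear relations. In the second case let $G$ consist of those with $1\le i$ and $l\le n$. In both cases $G\subseteq\ker\psi$.

\begin{definition}
A product of two variables $y_{il}y_{jk}$ is \emph{nested} if $i<j<k<l$. A monomial of $U$ is \emph{standard} if no nested product divides it.
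\end{definition}

The next lemma carries the whole proof.

\begin{lemma}\label{key}
Let $M$ be a standard monomial of $U$.
\begin{enumerate}[$($a$)$]
\item $M$ is determined by $\ini(\psi(M))$.
\item If $\ini(\psi(M))$ is the $q$th power of a monomial, where $q\geq 1$, then so is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=y_{i_1j_1}\cdots y_{i_dj_d}$ with the pairs $(i_a,j_a)$ in weakly increasing lexicographic order. If $j_a>j_{a+1}$ for some $a$, then $i_a<i_{a+1}<j_{a+1}<j_a$, and $M$ is not standard. Therefore
\begin{equation}\label{sorted}
i_1\le\dots\le i_d\qquad\text{and}\qquad j_1\le\dots\le j_d.
\end{equation}
Let $\alpha_i$ be the number of occurrences of $i$ in the first list, and $\beta_j$ the number of occurrences of $j$ in the second. By \eqref{uniform},
$$\ini(\rho(M))=t^e\prod_{i=1}^{r+s}x_{1i}^{\alpha_i}\prod_{j=r+1}^{n}x_{2j}^{\beta_j},\qquad\text{where } e=d-\alpha_0-\beta_{n+1}.$$
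Each list has length $d$, so the two multiplicities that do not appear as exponents are
$$\alpha_0=\beta_{r+1}+\dots+\beta_n-e\qquad\text{and}\qquad\beta_{n+1}=\alpha_1+\dots+\alpha_{r+s}-e.$$
If $\psi=\varphi$, then $\alpha_0=\beta_{n+1}=0$ and $\ini(\varphi(M))$ is the displayed monomial without $t^e$. In either case, every $\alpha_i$ and every $\beta_j$ is a fixed integer linear combination of the exponents of $\ini(\psi(M))$. These multiplicities determine the lists \eqref{sorted}, which proves (a).

In (b), all $\alpha_i$ and $\beta_j$ are multiples of $q$. So both lists \eqref{sorted} are constant on each of the blocks of positions $\{1,\dots,q\}$, $\{q+1,\dots,2q\}$, and so on. Hence $M=(y_{i_qj_q}y_{i_{2q}j_{2q}}\cdots y_{i_dj_d})^q$.
\end{proof}

\begin{example}
Let $n=4$, $r=1$, $s=2$, and suppose $\ini(\rho(M))=x_{11}x_{12}x_{13}x_{22}x_{23}x_{24}t^2$ with $M$ standard. Then $\alpha_0=\beta_5=1$, and the lists are $0,1,2,3$ and $2,3,4,5$. So $M=y_{02}y_{13}y_{24}y_{35}=x_{13}x_{22}y_{13}y_{24}$.
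\end{example}

Let $\prec$ be a lexicographic order on $U$ in which $y_{ij}\succ y_{kl}$ whenever $j-i>l-k$. If $y_{il}y_{jk}$ is a nested product in $U$, then $p_{ijkl}$ belongs to $G$, and its largest variable is $y_{il}$. Thus
\begin{equation}\label{lead}
\ini_\prec(p_{ijkl})=y_{il}y_{jk}\qquad\text{for every nested product $y_{il}y_{jk}$ in $U$.}
\end{equation}

\begin{proposition}\label{remainder}
Let $h\in U$, and let $h'$ be a remainder of $h$ on division by $G$ with respect to $\prec$. If $h'\ne0$, then $\psi(h)\neq0$ and $\ini(\psi(h))=\ini(\psi(M))$ for some standard monomial $M$.
\end{proposition}

\begin{proof}
By \eqref{lead}, $h'$ is a linear combination of standard monomials. By Lemma~\ref{key}(a), their images have distinct initial monomials, so the largest of these does not cancel in $\psi(h')$. Since $G\subseteq\ker\psi$, we have $\psi(h')=\psi(h)$.
\end{proof}

\begin{theorem}\label{sagbi}
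The natural generators of $A$ are a SAGBI basis, and $\ini(A)$ is normal.
\end{theorem}

\begin{proof}
Let $H$ be the monoid of initial monomials of non-zero elements of $A$. If $\psi(h)\neq0$, then $h$ has a non-zero remainder. So by Proposition~\ref{remainder}, every element of $H$ equals $\ini(\psi(M))$ for some standard monomial $M$. It is therefore a product of initial monomials of natural generators, which is the first claim.

By \cite[Theorem~6.1.4]{BH}, the ring $\ini(A)=K[H]$ is normal if $H$ contains every element $v$ of the group generated by $H$ such that $v^q\in H$ for some $q\ge1$. Such a $v$ has non-negative exponents. Write $v^q=\ini(\psi(M))$ with $M$ standard. By Lemma~\ref{key}(b), $M=N^q$ for a monomial $N$ of $U$. Hence $v=\ini(\psi(N))\in H$.
\end{proof}

This proves Theorem~\ref{main}(e). Reading it in each $t$-degree shows that the non-zero minors are a Gr\"obner basis of $I$ and that $\ini(I^q)=\ini(I)^q$ for all $q$. For the singularities we use the deformation theorem of Conca, Herzog, and Valla.

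\begin{theorem}[{\cite[Corollary~2.3]{CHV}}]\label{chv}
Let $B$ be a graded subalgebra of a polynomial ring over $K$ whose initial algebra, for some term order, is finitely generated and normal. Then $B$ is normal and Cohen-Macaulay. It has rational singularities if $\operatorname{char}K=0$ and is $F$-rational if $\operatorname{char}K>0$.
\end{theorem}

\begin{corollary}\label{singularities}
Theorem~\ref{main}$($c$)$ holds.
\end{corollary}

\begin{proof}
Both algebras are graded subalgebras of polynomial rings, hence domains. Their initial algebras are finitely generated and normal by Theorem~\ref{sagbi}, so Theorem~\ref{chv} applies.
\end{proof}

\section{The defining equations of $\Ri$ and of $\Fi$}\label{sect equations}

The equations also come from Proposition~\ref{remainder}. The next theorem gives parts (a) and (b) of Theorem~\ref{main}.

\begin{theorem}\label{equations}
With Setting and Notation~\ref{setting} and the order $\prec$, the following hold.
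\begin{enumerate}[$($a$)$]
\item The non-zero Pl\"ucker relations are a Gr\"obner basis of $\mathcal K$.
\item The non-zero linear and Pl\"ucker relations are a Gr\"obner basis of $\mathcal J$.
\item The linear relations generate $\mathcal L$, and $\mathcal J=\mathcal L+\mathcal KS$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{remainder}, every element of $\ker\psi$ has remainder zero on division by $G$. So $G$ is a Gr\"obner basis of $\ker\psi$, and in particular generates it. This proves (a) and (b).

In the variables of $T$, the linear relations have degree one and the Pl\"ucker relations have degree two. By (b), the elements of $\mathcal J$ of degree one are therefore $R$-linear combinations of the linear relations. So these relations generate $\mathcal L$, and $\mathcal J=\mathcal L+\mathcal KS$ follows from (a) and (b).
\end{proof}

It remains to recall two general facts on Koszul algebras.

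\begin{theorem}\label{koszul}\leavevmode
\begin{enumerate}[$($a$)$]
\item {\rm(\cite[Theorem~6.7]{EH})} A standard graded algebra whose defining ideal has a Gr\"obner basis of quadrics is Koszul.
\item {\rm(\cite[Corollary~3.6]{Bl})} Let $J$ be an ideal of a polynomial ring generated by forms of the same degree. If $\mathcal R(J)$ is Koszul in its standard grading, then every power of $J$ has a linear resolution.
\end{enumerate}
\end{theorem}

\begin{corollary}
Theorem~\ref{main}$($d$)$ holds.
\end{corollary}

\begin{proof}
The Gr\"obner bases in Theorem~\ref{equations} consist of quadrics, so Theorem~\ref{koszul} applies.
\end{proof}

The proof of Theorem~\ref{main} is now complete. We end with two by-products of the argument.

\begin{remark}
The only property of $\prec$ that we used is \eqref{lead}, so Theorem~\ref{equations} holds for every term order with this property. For instance, \cite[Theorem~4.5]{CDFGLPS} assigns the weights $1$, $j$, and $j+2$ to $x_{1j}$, $x_{2j}$, and the variable $y_{ij}$ of $T$. In each relation the nested product has maximal weight. Hence this weight, refined by $\prec$, satisfies \eqref{lead}, and our relations are a Gr\"obner basis for the weight as well.

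One may also replace $\psi$ by the monomial map $y_{ij}\mapsto\ini(\psi(y_{ij}))$, and $p_{ijkl}$ by $y_{il}y_{jk}-y_{ik}y_{jl}$. The proof of Proposition~\ref{remainder} is unchanged, so these binomials are a Gr\"obner basis of the defining ideal of $\ini(A)$. This recovers the description of the initial algebras as ladder determinantal rings given in \cite{CDFGLPS}.
\end{remark}

\begin{remark}
The one minor of $\widetilde X$ that we left out satisfies $f_{0,n+1}t=t^{-1}$. Adjoin a variable $y_{0,n+1}$ to $S$ and send it to $t^{-1}$. The image of $\rho$ becomes the extended Rees algebra $R[It,t^{-1}]$. Order the monomials of $R[t,t^{-1}]$ by the rule defining $\tau'$. Then \eqref{uniform} still holds, and Lemma~\ref{key}(a) and Proposition~\ref{remainder} keep their proofs. So the kernel is generated by all the $p_{ijkl}$ with $0\le i<j<k<l\le n+1$.

By Theorem~\ref{main}(a), the same equations define the special fiber ring for the sparse $2\times(n+2)$ matrix obtained from $\widetilde X$ by replacing its two entries $t^{-1}$ with distinct new variables. Thus $R[It,t^{-1}]$ is isomorphic to that special fiber ring. In particular, it has the properties listed in Theorem~\ref{main}(c), and it is Koszul when all the $y_{ij}$ are given degree one.
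\end{remark}

\begin{thebibliography}{99}

\bibitem{Bl} S. Blum, \emph{Subalgebras of bigraded Koszul algebras}, J. Algebra \textbf{242} (2001), 795--809.

\bibitem{Boocher} A. Boocher, \emph{Free resolutions and sparse determinantal ideals}, Math. Res. Lett. \textbf{19} (2012), 805--821.

\bibitem{BoH} V. Borovik and T. Hibi, \emph{Elimination ideals of Pl\"ucker ideals and algebras with straightening laws}, arXiv:2601.06897.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1993.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{CDFGLPS} E. Celikbas, E. Dufresne, L. Fouli, E. Gorla, K.-N. Lin, C. Polini, and I. Swanson, \emph{Rees algebras of sparse determinantal ideals}, Trans. Amer. Math. Soc. \textbf{377} (2024), 2317--2333. Numbering follows arXiv:2101.03222v1.

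\bibitem{CHV} A. Conca, J. Herzog, and G. Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996), 113--138.

\bibitem{CN} A. Corso and U. Nagel, \emph{Monomial and toric ideals associated to Ferrers graphs}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1371--1395.

\bibitem{EHu} D. Eisenbud and C. Huneke, \emph{Cohen-Macaulay Rees algebras and their specialization}, J. Algebra \textbf{81} (1983), 202--224.

\bibitem{EH} V. Ene and J. Herzog, \emph{Gr\"obner bases in commutative algebra}, Grad. Stud. Math. 130, American Mathematical Society, 2012.

\bibitem{GM} M. Giusti and M. Merle, \emph{Singularit\'es isol\'ees et sections planes de vari\'et\'es d\'eterminantielles II}, in: Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982, 103--118.

\bibitem{LS} K.-N. Lin and Y.-H. Shen, \emph{Blowup algebras of determinantal modules}, arXiv:2408.01903.

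\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Grad. Texts in Math. 227, Springer, 2005.

\bibitem{RS} R. Ramkumar and A. Sammartano, \emph{On Rees algebras of $2$-determinantal ideals}, J. Lond. Math. Soc. \textbf{109} (2024); arXiv:2210.12668.

\bibitem{Stur} B. Sturmfels, \emph{Algorithms in invariant theory}, Springer, 1993.

\end{thebibliography}

\end{document}
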